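\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ms}[1]{\|#1\|_{\mathrm{ms}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bj}{\mathbf{j}}

\title{Minimax Estimation in Dense Regression\\ with a Bandable Design Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with $n$ observations and $p$ covariates whose covariance matrix is unknown and bandable with decay exponent $\alpha$. The regression coefficient has no structure and $p$ is unrestricted. We determine the minimax rates for the conditional mean at a given point and for the explained variance, or heritability, allowing for extra unlabelled covariates. Without such extra data, the conditional mean is estimable at the rate $n^{-1/2}$, uniformly over points in the unit ball, if and only if $\alpha\ge1/2$ or $p=O(n)$. For $\alpha<1/2$ and large $p$ the rate is $n^{-2\alpha/(2\alpha+1)}$, the square of the error attained by plugging in the minimax tapering estimator. The explained variance is consistently estimable if and only if $p=o(n^2)$, for every $\alpha>0$. Our upper and lower bounds match up to constants in all dimensions when $\alpha>1/4$. For smaller $\alpha$, further phase transitions appear in an intermediate range of dimensions, where the bounds match up to a logarithmic factor. The upper bound is attained by a multiscale tapering estimator. The lower bound reduces a Gaussian covariance mixture to bond percolation.
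\end{abstract}

\section{Introduction}

Let $(X_t,Y_t)$, $t=1,\ldots,n$, be independent observations from the regression model
\begin{equation}\label{model}
Y=\beta^TX+e,\qquad X\sim N_p(0,\Sigma),\qquad e\sim N(0,\sigma^2),
\end{equation}
where $e$ is independent of $X$. Writing $\gamma=E(YX)$, we have $\beta^T=\gamma^T\Sigma^{-1}$, so $\beta^T$ is the conditional mean operator of the joint covariance of $(X,Y)$. For a vector response, our results apply to each linear combination of its coordinates.

When the covariates are ordered in time, in space or along a chromosome, it is natural to assume that $\Sigma$ is bandable, meaning that its entries decay away from the diagonal with some exponent $\alpha$ \citep{BL08}. \citet{CZZ10} found the minimax rate for such matrices and attained it by tapering. \citet{LLL21} asked what this structure gives for regression. Assuming that the \emph{joint} covariance of covariates and responses is bandable, they obtained the minimax spectral norm error $n^{-\alpha/(2\alpha+1)}$ for the conditional mean operator. They also argued that a good covariance estimator need not yield a good estimator of a regression functional.

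Joint bandability places the response next to the last covariate, so that only the last few covariates matter. In many applications the response has no position. In a genetic association study, for example, correlation between markers is local, but a trait can depend on markers throughout the genome. The appropriate assumption is then that $\Sigma$ is bandable and $\beta$ is arbitrary. The whole vector $\beta$ cannot be estimated when $p\gg n$, and interest turns to
\[
x^T\beta=E(Y\mid X=x)\qquad\text{and}\qquad Q=\beta^T\Sigma\beta=\var\{E(Y\mid X)\}.
\]
The first is the conditional mean at a given $x$, or the effect of changing the covariates by $x$. We normalize $\|x\|\le1$. The second determines the noise variance and the heritability $Q/\var(Y)$. Widely used heritability estimators rely on windowed or block diagonal approximations to $\Sigma$ \citep{BS15,Hou19}.

Existing theory for dense $\beta$ mainly treats two extremes. If $\Sigma$ is known, the optimal errors are of order $n^{-1/2}$ for $x^T\beta$ and $n^{-1/2}+p^{1/2}/n$ for $Q$; see \citet{Di14}, \citet{JBC17} and \citet{VG18}. If only the spectrum of $\Sigma$ is constrained, the problem is much harder. \citet{VG18} showed that $Q$ cannot be estimated consistently once $p$ exceeds $n^{1+c}$ for some $c>0$, and \citet{KV18} quantified the accuracy available with slightly fewer than $p$ observations. \citet{Lu26} studies linear functionals under spectral constraints when $p$ is proportional to $n$. Between the extremes, \citet{Di14} substitutes a consistent estimator of $\Sigma$, and \citet{BFZ22} treat one coefficient when the corresponding row of $\Sigma^{-1}$ is sparse. The results of \citet{CG17,CG20} concern sparse $\beta$. To our knowledge, the minimax rates for $x^T\beta$ and $Q$ under a bandable design covariance have not been determined.

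We determine them. Suppose that $N\ge n$ covariate vectors are observed in total, and let $\delta$ be the optimal error when $\Sigma$ is known. For both targets, the minimax error is
\begin{equation}\label{informal}
\delta\ \vee\ \max_{1\le m\le\lceil1/(2\alpha)\rceil}\min\Big\{\delta\Big(\frac pN\Big)^{m/2},\ \Big(\frac{\delta^2}{N^m}\Big)^{\alpha/(2\alpha+1)}\Big\}.
\end{equation}
This holds for all $\alpha>0$ and all $p$, up to a logarithmic factor that can occur only when $\alpha\le1/4$. In particular, not knowing $\Sigma$ leaves the rate unchanged if and only if
\[
N\gtrsim\min\{p,\ \delta^{-1/\alpha}\}.
\]
When $\alpha\ge1/2$, the labelled sample alone meets this condition, however large $p$ is.

Our estimator expands $\Sigma^{-1}$ around pilot estimates and estimates each term from independent subsamples. This idea, and the restriction on the product of resolutions that we use, come from the higher order influence functions of \citet{RLTV08}. Related debiasing appears in \citet{KV18} and \citet{CK26}. We combine it with tapering at many bandwidths, and with a mean square operator norm that removes the usual $\log p$ term.

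The lower bound needs a different tool. The least favourable mixtures have a signal of order one and are far from any single Gaussian law, so the usual second moment method does not apply directly. We embed the sample in a synchronization problem on a graph and use the information percolation method of \citet{AB20} and \citet{PW20}. The $m$th term of \eqref{informal} then corresponds to open paths crossing $m$ layers of that graph.

Section~\ref{sec:main} constructs the estimator and states the two bounds. Section~\ref{sec:cost} derives the phase transitions, and Section~\ref{sec:disc} discusses what remains open. Appendix~\ref{sec:proof} contains the proofs.

\section{Multiscale tapering estimator and minimax analysis}\label{sec:main}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product. For a random scalar or vector, $\|v\|_{L^2}=(E\|v\|^2)^{1/2}$. Given $\alpha,M>0$ and $0<M_1<M_0$, let
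\[
\calF_\alpha=\Big\{\Sigma:\ \max_j\sum_{i:|i-j|\ge k}|\sigma_{ij}|\le Mk^{-\alpha}\ \text{for all }k\ge1,\quad M_1I\preceq\Sigma\preceq M_0I\Big\}.
\]
The parameter space $\Theta_\alpha$ consists of all $(\Sigma,\beta,\sigma^2)$ with $\Sigma\in\calF_\alpha$ and $\var(Y)\le1$. Put $\Omega=\Sigma^{-1}$. Besides the $n$ pairs from \eqref{model}, we observe $N-n\ge0$ further independent copies of $X$.

Constants $c$ and $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $(\alpha,M,M_0,M_1)$. All statements hold for $n\ge C$, uniformly in $N\ge n$ and $p\ge1$.

For real $k\ge1$, the tapering operator $T_k$ of \citet{CZZ10} multiplies the $(i,j)$ entry of a matrix by $\min\{1,(2-2|i-j|/k)_+\}$. It is the identity when $k\ge2p$. Bounding the spectral norm by the largest absolute row sum gives
\begin{equation}\label{taperbias}
\|\Sigma-T_k(\Sigma)\|\le M(k/2)^{-\alpha},\qquad\Sigma\in\calF_\alpha .
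\end{equation}

Both targets have the form $\theta=z^T\Omega\gamma$, and we treat them together:
\[
\begin{array}{lll}
\text{conditional mean:}& z=x,&\delta=n^{-1/2};\\[3pt]
\text{explained variance:}& z=\gamma,&\delta=\min\{1,\ (p\vee n)^{1/2}/n\}.
\end{array}
\]
The minimax error is $\calR=\inf_{\hat\theta}\sup_{\Theta_\alpha}\|\hat\theta-\theta\|_{L^2}$. For the conditional mean, we also take the supremum of this quantity over $\|x\|\le1$. Finally, let
\[
D=\Big\lceil\frac1{2\alpha}\Big\rceil,\qquad \eps=N^{-\alpha/(2\alpha+1)},\qquad k_j=2^jN^{1/(2\alpha+1)},\qquad K=\Big\lfloor\frac{2\log_2(1/\delta)}{2\alpha+1}\Big\rfloor .
\]
Thus $k_0$ is the usual bandwidth for estimating $\Sigma$, and $k_0^{-\alpha}=(k_0/N)^{1/2}=\eps$.

\subsection{Multiscale Tapering Estimator}

Let $\hat\gamma$ and $\hat\gamma'$ be the averages of $Y_tX_t$ over two disjoint groups of $\lfloor n/4\rfloor$ observations. Set $\hat z=x$ for the conditional mean and $\hat z=\hat\gamma'$ for the explained variance. Split the remaining covariate vectors into $2D+1$ groups of nearly equal size, with sample covariances $S_1,\ldots,S_D$ and $S_1',\ldots,S_{D+1}'$. Each is an average of $X_tX_t^T$ over at least $cN$ vectors. Define the pilot estimators
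\[
\hat\Omega_l=f\{T_{k_0}(S_l')\},\qquad l=1,\ldots,D+1,
\]
where $f$ acts on eigenvalues, with $f(u)=1/u$ for $u>M_1/2$ and $f(u)=0$ otherwise.

The plug-in estimator $\hat z^T\hat\Omega_1\hat\gamma$ inherits the bias of the taper.

\begin{proposition}\label{prop:plug}
If $p\ge3\lceil k_0\rceil$, there are a unit vector $x$ and a parameter in $\Theta_\alpha$ for which $|E(x^T\hat\Omega_1\hat\gamma)-x^T\beta|\ge c\eps$.
\end{proposition}

Appendix~\ref{app:upper} gives the proof. To remove the bias, put $R_l=I-\hat\Omega_l\Sigma$. Iterating the identity $\Omega=\hat\Omega_l+R_l\Omega$ gives
\begin{equation}\label{expansion}
\Omega=\sum_{m=0}^DR_1\cdots R_m\hat\Omega_{m+1}+R_1\cdots R_{D+1}\Omega .
\end{equation}
Split each residual by distance from the diagonal, as $R_l=\sum_{j\ge0}R_{l,j}$ with
\[
R_{l,0}=I-\hat\Omega_lT_{k_0}(\Sigma),\qquad R_{l,j}=-\hat\Omega_l\{T_{k_j}(\Sigma)-T_{k_{j-1}}(\Sigma)\}\quad(j\ge1).
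\]
For $l\le D$, let $\hat R_{l,j}$ be the same expression with $S_l$ in place of $\Sigma$. Increasing $j$ makes $R_{l,j}$ smaller and $\hat R_{l,j}$ noisier, so we limit the total $|\bj|=j_1+\cdots+j_m$ in each product. The \emph{multiscale tapering estimator} is
\begin{equation}\label{estimator}
\hat\theta=\sum_{m=0}^D\ \sum_{\bj\in\{0,1,\ldots\}^m:\ |\bj|\le K}\hat z^T\hat R_{1,j_1}\cdots\hat R_{m,j_m}\hat\Omega_{m+1}\hat\gamma .
\end{equation}
The term $m=0$ is the plug-in estimator, and there are $O(\log^Dn)$ terms in all. For the explained variance with $p>n^2$, we use $\hat\theta=0$ instead.

When $\alpha\ge1/2$, formula \eqref{estimator} reduces to
\[
\hat\theta=\hat z^T\hat\Omega_1\hat\gamma+\hat z^T\{I-\hat\Omega_1T_{k_K}(S_1)\}\hat\Omega_2\hat\gamma .
\]
For the conditional mean with $N=n$, the correction uses the bandwidth $k_K\asymp k_0^2$.

\subsection{Minimax Analysis of Multiscale Tapering Estimator}

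For $m\ge1$, define
\[
a_m=\delta\,(p/N)^{m/2},\qquad b_m=(\delta^2/N^m)^{\alpha/(2\alpha+1)} .
\]
The first is the noise in the $m$th order correction when no distances are discarded. The second is its error when discarded bias and retained noise are balanced.

\begin{theorem}\label{thm:upper}
For both targets, and for every $\|x\|\le1$ in the case of the conditional mean,
\[
\sup_{\Theta_\alpha}\|\hat\theta-\theta\|_{L^2}\le C\Big[\delta\vee\max_{1\le m\le D}\min\{a_m,\ b_m(\log n)^{m-1}\}\Big].
\]
\end{theorem}

The proof is in Appendix~\ref{app:upper}. The theorem places no condition on $p$, so it covers dimensions in which $\Sigma$ has no consistent estimator in spectral norm. The next theorem shows that every term is needed.

\begin{theorem}\label{thm:lower}
For both targets,
\[
\calR\ge c\Big[\delta\vee\max_{1\le m\le D}\min\{a_m,\ b_m\}\Big].
\]
The bound remains true if it is known that $\var(Y)=1$ and $\sigma^2\ge1/2$. It also bounds from below the maximal expected length of any interval with coverage at least $0.9$ throughout $\Theta_\alpha$.
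\end{theorem}

The proof is in Appendix~\ref{app:lower}. Conversely, Theorem~\ref{thm:upper} and Chebyshev's inequality give honest intervals whose length has the order of the upper bound.

The rates for $Q$ also hold for $\sigma^2$ and for the heritability. For the lower bounds, take $\var(Y)=1$. For the upper bounds, let $\hat v=n^{-1}\sum_tY_t^2$ and use $\hat v-\hat\theta$, or $\hat\theta/\hat v$ truncated to $[0,1]$. The error of the truncated ratio is at most $C\{|\hat\theta-Q|+|\hat v-\var(Y)|\}/\var(Y)$, and this bound is invariant under rescaling of $Y$.

\section{The Cost of an Unknown Bandable Covariance}\label{sec:cost}

\begin{corollary}\label{cor}
The following hold for both targets.
\begin{enumerate}
\item[(i)] Along any sequence of problems, $\calR\asymp\delta$ if and only if $N\gtrsim p\wedge\delta^{-1/\alpha}$.
\item[(ii)] If $\alpha>1/4$, then $\calR\asymp\delta\vee(a_1\wedge b_1)$ for all $p$ and $N$.
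\item[(iii)] For every $\alpha>0$, if $a_1\ge b_1$, then $\calR\asymp\delta\vee b_1$.
\end{enumerate}
Moreover, for every $\alpha>0$, $Q$ is uniformly consistently estimable if and only if $p=o(n^2)$.
\end{corollary}

\begin{proof}
We have
\[
b_m=\delta\,(N^{-m\alpha}/\delta)^{1/(2\alpha+1)},\qquad b_m(\log n)^{m-1}=b_1(\eps\log n)^{m-1}\lesssim b_1 .
\]
Hence $\calR\lesssim\delta\vee b_1$ always. This proves (iii), and also the last assertion, since $b_1\to0$.

If $N\gtrsim p$, then $a_m\lesssim\delta$ for all $m\le D$. If $N\gtrsim\delta^{-1/\alpha}$, then $b_1\lesssim\delta$. Conversely, $\calR\lesssim\delta$ forces $a_1\wedge b_1\lesssim\delta$, which is the condition in (i). In (ii), we have $D\le2$ and $N^{-2\alpha}/\delta\le n^{1/2-2\alpha}$, so $b_2\log n\lesssim\delta$.
\end{proof}

Now take $N=n$. For $\alpha\ge1/2$, the rates equal those for known $\Sigma$ in every dimension. Because the classes are nested, the estimator tuned to $\alpha=1/2$ attains them for all $\alpha\ge1/2$. By Proposition~\ref{prop:plug}, the plug-in estimator with bandwidth $k_0$ misses the rate $n^{-1/2}$ by a power of $n$ whenever $p\ge3\lceil k_0\rceil$. Table~\ref{tab} gives the rates for $1/4<\alpha<1/2$.

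\begin{table}[ht]
\centering
\caption{Minimax errors for $N=n$ and $1/4<\alpha<1/2$. All rows other than the second also hold for $0<\alpha\le1/4$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|ll}
\multicolumn{2}{c|}{Conditional mean}&\multicolumn{2}{c}{Explained variance}\\\hline
$p\le n$&$n^{-1/2}$&$p\le n$&$n^{-1/2}$\\
$n\le p\le n^{2/(2\alpha+1)}$&$p^{1/2}/n$&$n\le p\le n^{3/(2\alpha+2)}$&$p/n^{3/2}$\\
$p\ge n^{2/(2\alpha+1)}$&$n^{-2\alpha/(2\alpha+1)}$&$n^{3/(2\alpha+2)}\le p\le n^{2-2\alpha}$&$(p/n^3)^{\alpha/(2\alpha+1)}$\\
&&$n^{2-2\alpha}\le p\le n^2$&$p^{1/2}/n$\\
&&$p\ge n^2$&$1$
\end{tabular}
\end{table}

For the explained variance, the cost of not knowing $\Sigma$ is not monotone in $p$. It is present only when $n\ll p\ll n^{2-2\alpha}$.

For $\alpha<1/4$, the second row of the table splits further. Let $m$ be the largest integer below $1/(2\alpha)$. As $p$ increases from $n$, the rate for the conditional mean passes, up to logarithms, through
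\[
a_m,\ b_m,\ a_{m-1},\ b_{m-1},\ \ldots,\ a_1,\ b_1,
\]
where $a_l=n^{-1/2}(p/n)^{l/2}$ and $b_l=n^{-(l+1)\alpha/(2\alpha+1)}$. The number of phase transitions therefore grows like $1/\alpha$.

\section{Discussion}\label{sec:disc}

Bandability of the design alone makes dense regression tractable far beyond $p=n$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give the exact polynomial rate for every $\alpha$, $p$ and $N$, and Corollary~\ref{cor} says exactly how many covariate vectors are as good as knowing $\Sigma$. The upper bound uses normality only through the two variance inequalities in \eqref{moments} below. It therefore holds for the best linear predictor under any centred distribution that satisfies them.

Three questions remain. First, our bounds can differ by a power of $\log n$ when $\alpha\le1/4$, in the ranges covered by the second row of Table~\ref{tab}. Second, the estimator uses $\alpha$ and $M_1$, and we have not treated adaptation in the regimes where the rate depends on $\alpha$. Third, the lower bound for the conditional mean concerns the least favourable $x$, which is spread over many coordinates. A particular $x$ may admit a faster rate.

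\appendix
\section{Proofs of main theorems}\label{sec:proof}

Multiplying $X$ by a constant leaves $Q$ unchanged, and changes $\beta$, $M$, $M_0$ and $M_1$ by constant factors. In the lower bound constructions we may therefore assume $M_1<1<M_0$.

\subsection{Proofs of Theorem \ref{thm:upper} and Proposition \ref{prop:plug}}\label{app:upper}

For a random matrix $A$, define the mean square operator norm
\[
\ms A=\sup_{\|v\|=1}\max\{\|Av\|_{L^2},\ \|A^Tv\|_{L^2}\},
\]
where the supremum is over deterministic vectors. If a random vector $v$ is independent of $A$, then both $\|Av\|_{L^2}$ and $\|A^Tv\|_{L^2}$ are at most $\ms A\|v\|_{L^2}$. Consequently, this norm is submultiplicative over independent factors.

The Gaussian fourth moment formula gives, for every matrix $B$ and vector $v$,
\begin{equation}\label{moments}
\var(X^TBX)\le2M_0^2\|B\|_F^2,\qquad\var(Yv^TX)\le2M_0\|v\|^2 .
\end{equation}
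Also $\|\gamma\|+\|\beta\|\le C$. We need two lemmas.

\begin{lemma}\label{lem:mask}
Let $S$ be the sample covariance of at least $cN$ covariate vectors. Let $W$ be a symmetric matrix with entries in $[-1,1]$ and at most $3k$ nonzero entries in each row. Then, for fixed vectors $u$ and $v$,
\[
\|u^T\{W\circ(S-\Sigma)\}v\|_{L^2}\le CN^{-1/2}\|u\|\|v\|,\qquad\ms{W\circ(S-\Sigma)}\le C(k/N)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{moments} with $B=W\circ(uv^T)$. The second moment of the bilinear form is at most $CN^{-1}\sum_{i,j}W_{ij}^2u_i^2v_j^2$, which gives the first claim. Summing this bound over the coordinate vectors $u$ gives the second.
\end{proof}

\begin{lemma}\label{lem:pilot}
Let $A=T_{k_0}(S_l')$, and let $\Pi$ be the spectral projection of $A$ onto eigenvalues at most $M_1/2$. Then $\|\hat\Omega_l\|\le2/M_1$, and
\[
\ms{A-\Sigma}+\ms\Pi+\ms{\hat\Omega_l-\Omega}\le C\eps .
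\]
\end{lemma}

\begin{proof}
The bound on $\|\hat\Omega_l\|$ holds by definition. The bound on $A-\Sigma$ follows from \eqref{taperbias} and Lemma~\ref{lem:mask}.

We have $\|\Pi e^{tA}\|\le e^{tM_1/2}$ and $\|e^{-t\Sigma}\|\le e^{-tM_1}$ for $t\ge0$. Integrating the derivative of $\Pi e^{tA}e^{-t\Sigma}$ therefore gives
\[
\Pi=\int_0^\infty\Pi e^{tA}(\Sigma-A)e^{-t\Sigma}\,dt .
\]
For a fixed unit vector $v$, the vector $e^{-t\Sigma}v$ is deterministic. By Minkowski's inequality,
\[
\|\Pi v\|_{L^2}\le C\eps\int_0^\infty e^{-tM_1/2}\,dt\le C\eps .
\]
Finally, $\hat\Omega_lA=I-\Pi$, so
\begin{equation}\label{pilotid}
\hat\Omega_l-\Omega=\{\hat\Omega_l(\Sigma-A)-\Pi\}\Omega .
\end{equation}
This yields $\|(\hat\Omega_l-\Omega)v\|_{L^2}\le C\eps$. The three matrices in the statement are symmetric, so no separate bound for their transposes is needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
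For the explained variance with $p>n^2$, the claim follows from $0\le Q\le1$. In all other cases, \eqref{moments} gives, for fixed $v$,
\begin{equation}\label{ends}
\|\hat z\|_{L^2}\le Cn^{1/2}\delta,\qquad\|v^T(\hat z-z)\|_{L^2}+\|v^T(\hat\gamma-\gamma)\|_{L^2}\le Cn^{-1/2}\|v\| .
\end{equation}
Note that $R_{l,0}=(\Omega-\hat\Omega_l)\Sigma+\hat\Omega_l\{\Sigma-T_{k_0}(\Sigma)\}$ and that $S_l$ is independent of $\hat\Omega_l$. The two lemmas and \eqref{taperbias} then give
\begin{equation}\label{factors}
\ms{R_{l,j}}\le C\eps2^{-\alpha j},\qquad\ms{\hat R_{l,j}}\le C\eps2^{j/2}.
\end{equation}
Factors with different values of $l$ are independent.

Let $J$ be the smallest $j\ge0$ with $k_j\ge2p$. Both $R_{l,j}$ and $\hat R_{l,j}$ vanish for $j>J$. With sums over $\bj\in\{0,\ldots,J\}^m$, put
\[
\mathcal V_m=\delta\eps^m\sum_{|\bj|\le K}2^{|\bj|/2},\qquad\mathcal B_m=\eps^m\sum_{|\bj|>K}2^{-\alpha|\bj|},\qquad\mathcal V_0=\delta .
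\]
Let $\tilde\theta$ be \eqref{estimator} with $\hat z$, $\hat\gamma$ and $\hat R_{l,j}$ replaced by $z$, $\gamma$ and $R_{l,j}$. By \eqref{expansion} and \eqref{factors},
\begin{equation}\label{biaspart}
\|\tilde\theta-\theta\|_{L^2}\le C\sum_{m=1}^D\mathcal B_m+C\eps^{D+1}.
\end{equation}
The choice of $D$ ensures that $\eps^{D+1}\le N^{-1/2}\le\delta$.

Next we bound $\hat\theta-\tilde\theta$. Fix $m$, and telescope each product from left to right. Each resulting term has one centred factor, with estimated factors on its left and their targets on its right. There are three cases.

\emph{The centred factor is $\hat z-z$.} By \eqref{ends} and \eqref{factors}, these terms contribute at most $Cn^{-1/2}\le C\mathcal V_0$ in $L^2$.

\emph{The centred factor is $\hat R_{l,j_l}-R_{l,j_l}$.} Fix the other indices and first sum over the permitted values of $j_l$. These form an initial interval of integers, so the sum is
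\[
-u^T\hat\Omega_l\,T_k(S_l-\Sigma)\,v
\]
for some $k$, where
\[
u^T=\hat z^T\hat R_{1,j_1}\cdots\hat R_{l-1,j_{l-1}},\qquad v=R_{l+1,j_{l+1}}\cdots R_{m,j_m}\hat\Omega_{m+1}\gamma .
\]
The variables $u$, $v$, $\hat\Omega_l$ and $S_l$ are independent. By Lemma~\ref{lem:mask}, \eqref{ends} and \eqref{factors}, the $L^2$ norm of this sum is at most
\[
CN^{-1/2}\|u\|_{L^2}\|v\|_{L^2}\le C\delta\prod_{i<l}\eps2^{j_i/2}\prod_{i>l}\eps2^{-\alpha j_i}.
\]
Summing over the other indices gives at most $C\mathcal V_{l-1}$.

\emph{The centred factor is $\hat\gamma-\gamma$.} By \eqref{ends} and \eqref{factors}, each term has $L^2$ norm at most $C\delta\eps^m2^{|\bj|/2}$. The total is at most $C\mathcal V_m$.

Together with \eqref{biaspart}, these bounds show that
\[
\|\hat\theta-\theta\|_{L^2}\le C\delta+C\sum_{m=1}^D(\mathcal V_m+\mathcal B_m).
\]

It remains to evaluate the sums. If $J=0$, then $\mathcal V_m\le\delta$ and $\mathcal B_m=0$. If $J\ge1$, then $k_J\asymp p$, and
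\[
a_m\asymp\delta\eps^m2^{mJ/2},\qquad b_m\asymp\delta\eps^m2^{K/2}\asymp\eps^m2^{-\alpha K}.
\]
At most $\min(t+1,mJ-t+1)^{m-1}$ indices $\bj$ have $|\bj|=t$, and $K+1\le C\log n$. Hence
\[
\mathcal V_m\le C\min\{a_m,\ b_m(\log n)^{m-1}\}.
\]
If $mJ\le K$, then $\mathcal B_m=0$. Otherwise,
\[
\mathcal B_m\le Cb_m\min(K+1,\ mJ-K)^{m-1}.
\]
Since $b_m(mJ-K)^{m-1}\le Cb_m2^{(mJ-K)/2}\le Ca_m$, the bound obtained for $\mathcal V_m$ also holds for $\mathcal B_m$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plug}]
Use the notation of Lemma~\ref{lem:pilot} with $l=1$. By \eqref{pilotid},
\[
x^T(\hat\Omega_1-\Omega)\gamma=x^T\Omega(\Sigma-A)\beta+x^T(\hat\Omega_1-\Omega)(\Sigma-A)\beta-(\Pi x)^T(\Pi\beta).
\]
By the Cauchy--Schwarz inequality, the last two terms have expectations $O(\eps^2)$. Since $\hat\gamma$ is unbiased and independent of $\hat\Omega_1$, the bias of the plug-in estimator is
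\[
x^T\Omega\{\Sigma-T_{k_0}(\Sigma)\}\beta+O(\eps^2).
\]
Let $h=\lceil k_0\rceil$. Let $x$ and $v$ be the unit vectors that are constant on $\{1,\ldots,h\}$ and on $\{2h+1,\ldots,3h\}$, respectively, and zero elsewhere. Take $\Sigma=I+\tau(xv^T+vx^T)$, $\beta=v/2$ and $\sigma^2=1/2$, where $\tau=c\eps$. This parameter lies in $\Theta_\alpha$ for small $c$, and $T_{k_0}(\Sigma)=I$. The leading term of the bias equals $\tau/\{2(1-\tau^2)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We write $\TV$ for total variation distance, with values in $[0,1]$, and $\mathcal I$ for mutual information. Suppose that a uniform sign $s$ generates an observation $O$ with law $P_s$. Then
\begin{equation}\label{TVI}
\tfrac12\TV(P_+,P_-)^2\le\mathcal I(s;O)\le\TV(P_+,P_-).
\end{equation}
The first inequality is Pinsker's. For the second, let $\pi=P(s=1\mid O)$ and let $H$ be the binary entropy. Concavity gives $\log2-H(\pi)\le|2\pi-1|$, and $E|2\pi-1|=\TV(P_+,P_-)$.

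The next lemma is the channel comparison behind information percolation \citep{PW20}. We include its proof.

\begin{lemma}\label{lem:erase}
Let $(s,Z,B)$ be random with $s,B\in\{-1,1\}$, and let $\mu$ be a function of $Z$. Let $O=\mu B+w$, where $w\sim N(0,1)$ is independent of $(s,Z,B)$. Let $\tilde O$ reveal $B$ with probability $1\wedge\mu^2$, using independent randomness, and be an erasure otherwise. Then $\mathcal I(s;Z,O)\le\mathcal I(s;Z,\tilde O)$.
\end{lemma}

\begin{proof}
Condition on $Z$. Since $\mathcal I(s;\tilde O)=(1\wedge\mu^2)\mathcal I(s;B)$ and $\mathcal I(s;O)\le\mathcal I(s;B)$, it is enough to show that $\mathcal I(s;O)\le\mu^2\mathcal I(s;B)$.

Let $\phi_\pm$ be the densities of $N(\pm\mu,1)$, and let $F(\pi)$ be the differential entropy of $\pi\phi_++(1-\pi)\phi_-$. By the Cauchy--Schwarz inequality,
\[
(\sqrt{\phi_+}+\sqrt{\phi_-})^2\le\frac{\pi\phi_++(1-\pi)\phi_-}{\pi(1-\pi)} .
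\]
Therefore
\[
-F''(\pi)=\int\frac{(\phi_+-\phi_-)^2}{\pi\phi_++(1-\pi)\phi_-}\le\frac{\int(\sqrt{\phi_+}-\sqrt{\phi_-})^2}{\pi(1-\pi)}=\frac{2(1-e^{-\mu^2/2})}{\pi(1-\pi)}\le-\mu^2H''(\pi).
\]
So $\mu^2H-F$ is concave. For $\pi=P(B=1\mid s)$, Jensen's inequality gives
\[
\mathcal I(s;O)=F(E\pi)-EF(\pi)\le\mu^2\{H(E\pi)-EH(\pi)\}=\mu^2\mathcal I(s;B).\qedhere
\]
\end{proof}

For $\|\eta\|<1$, let $P_\eta$ be the law of $n$ independent copies of $(V,Y)$, where $V\sim N_p(0,I)$ and $Y\mid V\sim N(\eta^TV,1-\|\eta\|^2)$. The following is a version of a standard calculation for signal detection in regression; see \citet{ITV10}.

\begin{lemma}\label{lem:mix}
Let $\eta_0,\eta_1,\ldots,\eta_h$ have disjoint supports and satisfy $\sum_{i\ge0}\|\eta_i\|^2\le1/8$. Let $\bar P$ be the mixture of $P_{\eta_0+\sum_{i\ge1}\epsilon_i\eta_i}$ over independent uniform signs $\epsilon_i$. Then
\[
\TV(\bar P,P_{\eta_0})\le C\Big(n^2\sum_{i\ge1}\|\eta_i\|^4\Big)^{1/4}.
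\]
\end{lemma}

\begin{proof}
Replace $Y$ by $(Y-\eta_0^TV)/(1-\|\eta_0\|^2)^{1/2}$. This reduces the problem to $\eta_0=0$, and multiplies each $\|\eta_i\|^2$ by at most $8/7$.

Put $v=\sum_{i\ge1}\|\eta_i\|^4$. We may assume $n^2v\le1$. Gaussian integration gives $\int dP_\eta\,dP_{\eta'}/dP_0=(1-\eta^T\eta')^{-n}$. Hence
\[
\chi^2(\bar P,P_0)=E(1-Z)^{-n}-1,\qquad Z=\sum_{i\ge1}\epsilon_i\|\eta_i\|^2 .
\]
Since $|Z|\le1/2$, we have $(1-Z)^{-n}-1\le2n|Z|e^{2n|Z|}$. Also $EZ^2=v$ and $Ee^{4n|Z|}\le2e^{8n^2v}$. The Cauchy--Schwarz inequality gives $\chi^2\le Cnv^{1/2}$, and $\TV\le(\chi^2)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For each term in the bound, we construct two priors such that $\theta$ is constant under each, the two values differ by a constant multiple of that term, and the data mixtures are within total variation $1/4$. Le Cam's method then bounds the estimation error from below. An interval with coverage $0.9$ contains both values with probability at least $0.55$ under either mixture, which bounds its length. All our parameters have $\var(Y)=1$ and $\sigma^2\ge1/2$.

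\medskip
\noindent\emph{Step 1: the term $\delta$.}
Take $\Sigma=I$, so that unlabelled data carry no information. Let $x$ be the first coordinate vector, and compare $\gamma=x/4$ with $\gamma=(1/4+cn^{-1/2})x$. The Kullback--Leibler divergence is $O(c^2)$, and both targets change by order $n^{-1/2}$.

For the explained variance with $p\ge n$, let $p'=p\wedge n^2$. Compare $\gamma=0$ with a vector whose first $p'$ entries are independent and uniform on $\pm(c\delta/p')^{1/2}$, and whose other entries vanish. The values of $Q$ are $0$ and $c\delta$. By Lemma~\ref{lem:mix}, the total variation distance is at most $Cc^{1/2}$.

This proves $\calR\ge c\delta$. It also settles the case $\delta=1$, so for the explained variance we now assume $p\le n^2$.

\medskip
\noindent\emph{Step 2: priors for the $m$th term.}
Fix $1\le m\le D$, and put
\[
\kappa=(N\delta^{-2/m})^{1/(2\alpha+1)},\qquad k=\Big\lfloor\frac p{m+1}\wedge\kappa\Big\rfloor,\qquad\tau=c_1\delta^{1/m}(k/N)^{1/2},
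\]
where $c_1\le1$ is a small constant. Observe that $a_m\wedge b_m=\delta\{(p\wedge\kappa)/N\}^{m/2}$. If $k<N$, this is at most $C\delta$ and Step 1 suffices. So assume $k\ge N$. Then
\begin{equation}\label{tau}
\tau\le c_1k^{-\alpha}\le N^{-\alpha},\qquad\tau^m\asymp c_1^m(a_m\wedge b_m).
\end{equation}

Let $G=1$ for the conditional mean, and $G=\lfloor p/\{(m+1)k\}\rfloor$ for the explained variance. Divide the first $G(m+1)k$ coordinates into $G$ consecutive groups. Divide each group into consecutive \emph{layers} $0,1,\ldots,m$ of $k$ coordinates. Give each of these coordinates an independent uniform sign $\zeta_i$, except that for the conditional mean all signs in layer $0$ are fixed at $+1$.

Let $\xi_{g,l}\in\R^p$ be the unit vector with entries $\zeta_i/\sqrt k$ on layer $l$ of group $g$ and zeros elsewhere. Define
\[
\Sigma=I+\tau\sum_{g=1}^G\sum_{l=1}^m(\xi_{g,l-1}+\xi_{g,l})(\xi_{g,l-1}+\xi_{g,l})^T .
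\]
The matrix $\Sigma-I$ is positive semidefinite, vanishes at distance $2k$ or more from the diagonal, and has absolute row sums at most $4\tau$. By \eqref{tau}, $\Sigma\in\calF_\alpha$ when $c_1$ is small.

The two priors are indexed by $s\in\{-1,1\}$. They set $\var(Y)=1$ and
\[
\begin{array}{ll}
\gamma=\tfrac14s\,\xi_{1,m},\quad x=\xi_{1,0}&\text{(conditional mean)},\\[5pt]
\gamma=\tfrac14(2G)^{-1/2}\sum_g(\xi_{g,0}+s\,\xi_{g,m})&\text{(explained variance)}.
\end{array}
\]
The vector $x$ is deterministic. In both cases $\|\gamma\|=1/4$, so $\sigma^2=1-\gamma^T\Omega\gamma\ge15/16$.

On the orthonormal vectors $\xi_{g,0},\ldots,\xi_{g,m}$, the matrix $\Sigma$ acts as a tridiagonal matrix $\Gamma$ with off-diagonal entries $\tau$. This matrix does not depend on $g$ or on the signs. The cofactor formula gives $(\Gamma^{-1})_{0m}=(-\tau)^m/\det\Gamma$, and $\det\Gamma\asymp1$. Thus
\[
x^T\beta=\tfrac14s(\Gamma^{-1})_{0m},\qquad Q=\tfrac1{32}\{(\Gamma^{-1})_{00}+(\Gamma^{-1})_{mm}+2s(\Gamma^{-1})_{0m}\}
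\]
in the respective constructions. Each target depends only on $s$, and its two values differ by order $\tau^m$. It remains to show that the two data mixtures are close.

\medskip
\noindent\emph{Step 3: reduction to percolation.}
Give $s$ the uniform distribution, independently of the other signs. For each triple $w=(t,g,l)$ with $t\le N$, $g\le G$ and $1\le l\le m$, let $h_w$ be an independent standard normal variable. Put
\[
U_w=\tau^{1/2}h_w(\xi_{g,l-1}+\xi_{g,l})+\tfrac12W_w ,
\]
where $W_w$ is independent standard Gaussian noise on those two layers and is zero elsewhere. Let $\eta=\sqrt2\gamma$, so that $\|\eta\|^2=1/8$. Given the signs, and independently of the $h_w$ and $W_w$, draw $(V_t,Y_t)_{t\le n}$ from $P_\eta$. For $n<t\le N$, draw $V_t\sim N_p(0,I)$. Set
\[
X_t=V_t/\sqrt2+\sum_{g,l}U_{(t,g,l)}+W_t' .
\]
Here $W'_t$ is independent Gaussian noise with diagonal covariance, chosen so that $W_t'+\frac12\sum_{g,l}W_{(t,g,l)}$ has covariance $I/2$. This is possible because each coordinate occurs in at most two of the summands, and the law of $W_t'$ involves no unknown quantity.

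Given $s$ and the coordinate signs, the $X_t$ and $Y_t$ have exactly the required law. It is therefore at least as informative to observe all $U_w$, all $|h_w|$ and $(V_t,Y_t)_{t\le n}$.

Form a bipartite graph whose vertices are the coordinates $i$ in the layers and the triples $w$. Join $w=(t,g,l)$ to each coordinate in layers $l-1$ and $l$ of group $g$, and give it the sign $\zeta_w=\operatorname{sign}(h_w)$. The $i$th entry of $2U_w$ is an observation on the edge $(w,i)$, of the form
\[
\mu_w\zeta_w\zeta_i+N(0,1),\qquad\mu_w^2=4\tau h_w^2/k ,
\]
with independent noise on different edges.

Apply Lemma~\ref{lem:erase} to the edges one at a time, taking $Z$ to be all the other observations. We obtain an \emph{erasure experiment} that has at least as much mutual information with $s$. In it, given the $|h_w|$, edges are \emph{open} independently with probabilities $1\wedge\mu_w^2$, and independently of all signs. One observes the $|h_w|$, the set of open edges, the products $\zeta_w\zeta_i$ on open edges, and $(V_t,Y_t)_{t\le n}$.

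Let $\Delta$ be the total variation distance between $s=1$ and $s=-1$ in the erasure experiment. By \eqref{TVI}, the distance in the original experiment is at most $(2\Delta)^{1/2}$. It suffices to prove $\Delta\le1/32$.

\medskip
\noindent\emph{Step 4: open clusters.}
Let $\mathcal N$ count the pairs consisting of a coordinate in a layer $0$ and a coordinate in a layer $m$ that are joined by an open path. Consider a self-avoiding path from a coordinate as a sequence of double steps, each passing through a triple $w$. There are at most $2N\cdot2k$ choices for a double step. It is open with probability at most $E\mu_w^4=48\tau^2/k^2$, and these events are independent along the path because its triples are distinct. Put
\[
\lambda=192N\tau^2/k=192c_1^2\delta^{2/m},
\]
which is at most $1/2$ for small $c_1$. A path from layer $0$ to layer $m$ needs at least $m$ double steps, so
\begin{equation}\label{paths}
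E\mathcal N\le Gk\sum_{j\ge m}\lambda^j\le2Gk\lambda^m\le Cc_1^2\,Gk\,\delta^2 .
\end{equation}

For the explained variance we also need to bound cluster sizes. Let $L=\lceil3/\alpha\rceil$. The graph has at most $2p\le2N^2$ vertices and maximum degree at most $2k$. It thus contains at most $2N^2L!\,(2k)^L$ trees with $L$ edges. By H\"older's inequality, each is open with probability at most $(4\tau/k)^LEh_w^{2L}$. Using \eqref{tau},
\begin{equation}\label{sizes}
P(\text{some open cluster has more than $L$ vertices})\le CN^2\tau^L\le C/N .
\end{equation}

\medskip
\noindent\emph{Step 5: the conditional mean.}
Condition on the $|h_w|$, the open edges and the revealed products. Their joint law does not depend on $s$. The signs in clusters meeting layer $0$ are now known. In each other cluster, they are known up to one common uniform sign, and these cluster signs are independent.

Let $\mathcal S$ be the set of coordinates in layer $m$ that are connected to layer $0$, so that $|\mathcal S|\le\mathcal N$. The restriction $\eta_0$ of $\eta$ to the complement of $\mathcal S$ has the same conditional law for both values of $s$, because $s$ can be absorbed into the cluster signs. Reveal $\eta_0$ as well.

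The two laws of $(V_t,Y_t)_{t\le n}$ are then $P_{\eta_0+\eta_1}$ and $P_{\eta_0-\eta_1}$. Here $\eta_1$ is known and supported on $\mathcal S$, with $\|\eta_1\|^2=|\mathcal S|/(8k)$. Their Kullback--Leibler divergence is
\[
\frac{2n\|\eta_1\|^2}{1-\|\eta\|^2}\le\frac{Cn\mathcal N}k .
\]
Pinsker's inequality, Jensen's inequality and \eqref{paths} give
\[
\Delta\le C(nE\mathcal N/k)^{1/2}\le Cc_1 .
\]

\medskip
\noindent\emph{Step 6: the explained variance.}
Condition as in Step 5. Every cluster $\calC$ now has its own independent uniform sign $\epsilon_\calC$, and
\[
\eta=\sum_\calC\epsilon_\calC(\eta_{\calC,0}+s\,\eta_{\calC,m}).
\]
The vectors $\eta_{\calC,0}$ and $\eta_{\calC,m}$ are known, and are supported on the parts of $\calC$ in layers $0$ and $m$. Their nonzero entries have square $1/(16Gk)$.

Call a cluster \emph{crossing} if it meets both layers. There are at most $\mathcal N$ crossing clusters. The sum $\eta_0$ of the terms from the other clusters has the same conditional law for both values of $s$. Reveal it.

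For either value of $s$, the law of $(V_t,Y_t)_{t\le n}$ is now a mixture of the kind in Lemma~\ref{lem:mix}, with one vector $\eta_i$ for each crossing cluster and with the same reference law $P_{\eta_0}$. If all clusters have at most $L$ vertices, then $\sum_{i\ge1}\|\eta_i\|^4\le L^2\mathcal N/(Gk)^2$. The triangle inequality, Jensen's inequality, \eqref{paths} and \eqref{sizes} yield
\[
\Delta\le\frac CN+C\Big\{\frac{n^2E\mathcal N}{(Gk)^2}\Big\}^{1/4}\le\frac CN+C\Big(\frac{c_1^2n^2\delta^2}{Gk}\Big)^{1/4}\le\frac CN+Cc_1^{1/2}.
\]
The last step uses $Gk\ge p/\{2(m+1)\}$ and $n^2\delta^2=p$. The latter holds because $n\le N\le k\le p\le n^2$.

The constants in Steps 5 and 6 do not depend on $c_1$. Choosing $c_1$ small and then $n$ large gives $\Delta\le1/32$ for both targets. By \eqref{tau}, $\calR\ge c(a_m\wedge b_m)$. Taking the maximum over $m\le D$ and combining with Step 1 completes the proof.
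\end{proof}

\end{document}
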